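# Tree 3-Spanners in Graphs with and without Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree $t$-spanner of a graph is a spanning tree in which the ends of every edge of the graph are at distance at most $t$. In 1995, Cai and Corneil showed that its existence can be decided efficiently for $t\le2$ and is NP-complete to decide for $t\ge4$. They left the case $t=3$ open. We settle this case and determine the clique number at which it becomes hard. We first give a polynomial-time algorithm for triangle-free graphs, and hence for bipartite graphs. It guesses one tree edge, characterizes the two sides of this edge by conditions on pairs of vertices, and solves a 2-SAT instance. We then prove that the problem is NP-complete in general. It remains so for $K_4$-free graphs, and also for graphs of diameter at most four.

## 1 Introduction

A spanner is a sparse subgraph that approximately preserves the distances of a graph. Spanners were introduced for the synchronization of distributed networks [12], and the sparsest connected ones are trees. The problem **Tree $t$-Spanner** asks whether a graph has a spanning tree that stretches no distance by a factor greater than $t$.

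Cai and Corneil [5] solved the problem in linear time for $t\le2$ and proved it NP-complete for every fixed $t\ge4$. The case $t=3$, which they conjectured to be NP-complete, has been the main open question about the problem since then.

Much of the later work concerns restricted inputs. Tree 3-Spanner is solvable in polynomial time in planar graphs [7], more generally in apex-minor-free graphs [6], and in graphs of bounded degree [8]. Papoutsakis [11] showed how to decide in polynomial time whether a graph has a tree 3-spanner of diameter at most five. He also showed that this solves the problem for all graphs of diameter at most three. Brandstädt et al. [4] studied bipartite graphs. They proved NP-completeness for every fixed $t\ge5$, even in chordal bipartite graphs, and constructed tree 3-spanners for bipartite graphs without asteroidal triples of edges. To our knowledge, the case $t=3$ has remained open both in general graphs and in bipartite graphs.

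We answer both questions. Table 1 lists our results in bold next to the earlier ones.

**Table 1.** Complexity thresholds. In the last three rows, $t=3$.

| Parameter | Polynomial time | NP-complete |
|---|---|---|
| Stretch $t$ | $t\le2$ [5] | **$t=3$ (Theorem 2)**, $t\ge4$ [5] |
| Stretch $t$, bipartite graphs | **$t\le4$ (Corollary 1)** | $t\ge5$ [4] |
| Clique number | **at most 2 (Theorem 1)** | **at most 3 (Theorem 3)** |
| Diameter of the graph | at most 3 [11] | **at most 4 (Theorem 2)** |
| Diameter of the spanner | at most 5 [11] | **at most 6 (Theorem 2)** |

The last step of our algorithm is modelled on work about housing markets. Huang and Xiao [10] decide whether an object can reach an agent by swaps along a path. They guess an anchor, observe that every object must end on its left or on its right, prove that pairwise compatibility of these choices is sufficient, and call a 2-SAT solver. Bentert et al. [2] independently found a similar algorithm.

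Our last step has the same form, with a tree edge as the anchor. The new work lies in proving that pairwise conditions suffice in bipartite graphs and in computing these conditions. In the hardness proof, certain vertices have two intended positions each and conflict only in pairs, and triangles let us add a clause of length three on top of this 2-SAT structure.

Section 2 fixes the notation. Section 3 gives the algorithm, Section 4 proves the hardness results, and Section 5 discusses what remains open.

## 2 Background

### 2.1 The Problem

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices and $m$ edges. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. We abbreviate $D\setminus\{v\}$ to $D-v$ and $D\cup\{v\}$ to $D+v$. The words *adjacent* and *neighbor* always refer to $G$. It suffices to bound the stretch of edges, so the problem can be stated as follows.

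> **Tree 3-Spanner**
> **Instance:** A graph $G$.
> **Question:** Is there a spanning tree $T$ of $G$ with $d_T(x,z)\le3$ for every edge $xz$ of $G$?

The problem clearly belongs to NP.

### 2.2 Rooted Spanners

Root a tree $T$ at $u$. The *depth* of a vertex is its distance from $u$ in $T$. A *limb* is the vertex set of a component of $T-u$, and its *head* is its unique vertex of depth 1.

**Observation 1.** In a rooted tree 3-spanner, if an edge of $G$ joins two different limbs, then the depths of its ends sum to at most 3.

**Lemma 1.** Let $T$ be a tree 3-spanner rooted at $u$.

(a) Every connected vertex set disjoint from $N[u]$ lies in one limb.

(b) Suppose that $x$ lies in the limb with head $r$ and that $x\notin N[r]$. Then every neighbor of $x$ other than $u$ lies in this limb and has depth at least 2.

*Proof.* In (a), all vertices of the set have depth at least 2. In (b), $x$ has depth at least 3 and $r$ is not among its neighbors. Both claims now follow from Observation 1. ∎

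**Observation 2.** A triangle-free graph with a tree 3-spanner is bipartite.

Indeed, the ends of an edge cannot be at distance 2 in the tree, so a proper 2-coloring of the tree is proper for $G$.

**Example 1.** Consider the grid with $3\times3$ vertices. A tree 3-spanner omits four edges, and each of them is the only omitted edge of some square. So every square has its own omitted edge, and the four edges at the center belong to the tree. If the root is a corner, one of its neighbors has depth 1 and the other has depth 3. Thus a breadth-first tree from a given root does not suffice, even in bipartite graphs.

## 3 Tree 3-Spanners in Triangle-Free Graphs

By Observation 2, we may assume throughout this section that $G$ is bipartite. The algorithm is developed in four steps.

1. We describe the sets that can lie on one side of a tree edge. We call them branches.
2. We show how two branches can be combined.
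3. For each edge and each vertex $x$, we compute a branch that contains $x$ and is contained in all other such branches, whenever $x$ lies in a branch at all.
4. These least branches give pairwise conditions on the two sides of an edge. We guess the edge and solve the conditions by 2-SAT.

### 3.1 Branches and Basic Properties

**Definition 1.** Let $pu$ be an edge. A set $D$ with $u\in D$ and $p\notin D$ is a *$(p,u)$-branch* if $G[D]$ has a spanning tree $T$, rooted at $u$, with the following properties.

- **(B1)** $T$ is a tree 3-spanner of $G[D]$.
- **(B2)** If $xz$ is an edge with $x\in D-u$ and $z\notin D+p$, then $x$ has depth 1 and $z\in N(p)$.
- **(B3)** Every vertex of $D\cap N(p)$ has depth at most 2.

We call $T$ a *witness* and $u$ the *head* of the branch.

Every branch is connected, and $\{u\}$ is always a $(p,u)$-branch. Since $N(p)\cap N(u)=\emptyset$, properties (B2) and (B3) give the following.

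**Observation 3.** Let $D$ be a $(p,u)$-branch and let $z\in D-u$ be adjacent to $p$. Then $z$ has depth 2 in every witness, and $N(z)\subseteq D+p$.

**Lemma 2.** The graph $G$ has a tree 3-spanner containing the edge $pu$ if and only if there is a $(p,u)$-branch $D$ such that $V\setminus D$ is a $(u,p)$-branch.

*Proof.* Delete $pu$ from such a spanner, and root the two resulting trees at $u$ and $p$. For an edge of $G$ between the two trees, the depths of its ends sum to at most 2. This gives (B2) and (B3) on both sides, and (B1) is inherited.

Conversely, join two witnesses by $pu$. If an edge between them has $p$ or $u$ as an end, its other end has depth at most 2 by (B3). Otherwise both ends have depth 1 by (B2). In either case their distance is at most 3. ∎

Branches also have a recursive description.

**Lemma 3.** Let $pu$ be an edge, $u\in D$ and $p\notin D$. Then $D$ is a $(p,u)$-branch if and only if both of the following hold.

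(i) Every neighbor of a vertex of $D-u$ lies in $D\cup N[p]$.

(ii) The set $D-u$ has a partition into sets $B_1,\dots,B_q$, where $q\ge0$ and each $B_i$ is a $(u,y_i)$-branch for some $y_i\in N(u)$.

*Proof.* Let $T$ be a witness for $D$. Condition (i) follows from (B2). For (ii), take the limbs $B_i$ of $T$ with their heads $y_i$. Their subtrees satisfy (B1). They satisfy (B3) because the neighbors of $u$ in $D$ have depth at most 3 in $T$.

To check (B2) for $B_i$, let $xz$ be an edge with $x\in B_i-y_i$ and $z\notin B_i+u$. If $z\in D$, then by Observation 1 the depths of $x$ and $z$ in $T$ are 2 and 1. If $z\notin D$, then (B2) for $D$ forces $z=p$, and $x$ has depth 2 by (B3). In both cases $x$ is a child of $y_i$ and $z\in N(u)$.

Conversely, assume (i) and (ii), and attach a witness for each $B_i$ to $u$ by the edge $uy_i$. Call a vertex *even* if it is in the same class of the bipartition as $u$, and *odd* otherwise. By (B2) for $B_i$, the resulting tree has this property:

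$(*)$ If $x\in B_i-y_i$ has a neighbor $z\notin B_i+u$, then $x$ has depth 2 and $z\in N(u)$.

Edges inside a part have stretch at most 3, and so do the edges at $u$, by (B3) for the parts. Consider an edge between two parts. Its even end is not a head, so it has depth 2 by $(*)$. Its odd end cannot have depth 2, so by $(*)$ it is a head. This proves (B1).

A neighbor of $p$ in $D-u$ is even, so it has depth 2 by $(*)$. This proves (B3).

Finally, let $xz$ be an edge with $x\in D-u$ and $z\notin D+p$. By (i), $z\in N(p)$, and hence $z\notin N(u)$. By $(*)$, $x$ is a head. This proves (B2). ∎

### 3.2 Combining Two Branches

In this subsection, $B$ is a $(u,y)$-branch with witness $T$, and $B'$ is a $(u,y')$-branch with witness $T'$.

**Lemma 4.** If $y'\notin B$, then $I=(B\cap B')+y$ is a $(u,y)$-branch.

*Proof.* Let $xz$ be an edge with $x\in I-y$ and $z\notin I+u$. We claim that $x$ is a child of $y$ in $T$ and that $z\in N(u)$.

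If $z\notin B$, this is (B2) for $B$. Otherwise $z\notin B'$. Since $x\in B'-y'$, property (B2) for $B'$ shows that $z\in N(u)$ and that $x$ is adjacent to $y'$. As $y'\notin B+u$, property (B2) for $B$ shows that $x$ is a child of $y$.

By the claim, no vertex of $I-y$ has its $T$-parent outside $I$. Hence $T[I]$ is a tree. It inherits (B1) and (B3), and the claim is (B2). ∎

**Lemma 5.** If $y'\in B$, then $B\cup B'$ is a $(u,y)$-branch. In particular, a union of $(u,y)$-branches is a $(u,y)$-branch.

*Proof.* Let $A=B'\setminus B$. Extend $T$ to a tree $T^*$ on $B\cup B'$ by joining each vertex of $A$ to its $T'$-parent. Property (B2) for $B$ and property (B3) for $B'$ give:

$(**)$ If $w\in B-y$ is adjacent to $x\in A$, then $w$ is a child of $y$ in $T$, and $x$ has depth at most 2 in $T'$.

*Case 1: $y'=y$.* By $(**)$, if a vertex of $A$ has its $T'$-parent $w$ in $B-y$, then $w$ is a child of $y$ in both $T$ and $T'$. Hence each vertex of $A$ has the same path to $y$ in $T^*$ as in $T'$. So (B2) and (B3) carry over, as does (B1) for edges inside $B$ and for edges inside $A+y$. An edge between $B-y$ and $A$ has stretch at most 3 by $(**)$.

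*Case 2: $y'\ne y$.* By Observation 3, $N(y')\subseteq B+u$. Thus every vertex of $A$ has depth at least 2 in $T'$, and so it has no neighbor outside $B'+u$. This proves (B2) for $T^*$.

Let $x\in A$ have its $T'$-parent $w$ in $B$. If $w\ne y$, then by $(**)$ the vertex $x$ has depth 2 in both $T'$ and $T^*$. If $w=y$, then $y$ has depth 2 in $T'$ by Observation 3, so $x$ has depth 3 in $T'$ and depth 1 in $T^*$. Two facts follow.

- The $T'$-path from $y'$ to a vertex of $A$ consists of two or three vertices of $B$, followed only by vertices of $A$.
- No vertex of $A$ is deeper in $T^*$ than in $T'$.

The second fact proves (B3). Together with $(**)$, it also proves (B1) for edges between $B-y$ and $A$. Two kinds of edges remain.

First consider an edge $yx$ with $x\in A$. Then $y\in B'$, and $y$ has depth 2 in $T'$. If $x$ is a descendant of $y$ in $T'$, then the $T'$-path between them lies in $T^*$. Otherwise this path has length at most 3 and starts with the edge from $y$ to its parent. Then $x$ has depth at most 3 in $T'$, and hence in $T^*$.

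Next consider an edge with both ends in $A$. By the first fact, each edge of the $T'$-path between its ends either joins a vertex of $A$ to its parent or has both ends in $B$. Edges of the first type belong to $T^*$. An edge $ww'$ of the second type must be the middle edge of a path of length 3. Then $w$ and $w'$ both have neighbors in $A$, so by $(**)$ each of them is $y$ or a child of $y$ in $T$. Since $G$ has no triangle, one of them is $y$, and $ww'$ belongs to $T$. So the whole path lies in $T^*$. ∎

### 3.3 Computing Least Branches

**Definition 2.** A $(p,u)$-branch is *least for $x$* if it contains $x$ and is contained in every $(p,u)$-branch that contains $x$. We denote it by $\mu(p,u,x)$.

The existence of least branches will follow from the algorithm that computes them. We store them in a table. For a nonempty set $X$ whose entries are all stored, put
$$\mu(p,u,X)=\bigcup_{x\in X}\mu(p,u,x).$$
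By Lemma 5, this is a $(p,u)$-branch. It is contained in every $(p,u)$-branch that contains $X$.

Call the table *$k$-complete* if all stored entries are correct, and $\mu(p,u,x)$ is stored whenever $x$ lies in a $(p,u)$-branch with fewer than $k$ vertices. The empty table is 1-complete.

Assume now that the table is $k$-complete, and fix $(p,u)$. An *option* for a nonempty set $X$ is a vertex $y\in N(u)$ such that

- $\mu(u,y,v)$ is stored for every $v\in X$, and
- the set $P=\mu(u,y,X)$ satisfies $p\notin P$ and $|P|<k$.

If $|P|$ is minimum among all options, we call $(y,P)$ a *best piece* for $X$. Its *head* is $y$, and its *body* is $P-y$.

**Algorithm 1: Grow$(p,u,x,k)$, where $x\ne p$.**

Start with $W=\{u,x\}$ and an empty list of pieces. Apply the following rules, in any order, as long as one of them applies.

1. If a vertex of $W-u$ has a neighbor $z\notin W\cup N[p]$, add $z$ to $W$.
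2. If a vertex $v\in W\setminus N[u]$ lies in no body, add a best piece $(y,P)$ for $\{v\}$ to the list, and add $P$ to $W$.
3. If two pieces have intersecting bodies, let $X$ be the union of these bodies. Replace the two pieces by a best piece $(y,P)$ for $X$, and add $P$ to $W$.

If Rule 2 or Rule 3 meets a set with no option, report failure. When no rule applies, return $W$.

**Lemma 6.** Algorithm 1 applies at most $3n$ rules. If it returns a set $W$, then $W$ is a $(p,u)$-branch containing $x$.

*Proof.* All heads lie in $N(u)$. So a vertex outside $N[u]$ that lies in a body continues to lie in some body, and every body contains such a vertex. Rules 1 and 2 are therefore applied at most $n$ times each. Rule 3 reduces the number of pieces, so it too is applied at most $n$ times.

Suppose that $W$ is returned. Then $p\notin W$, and Rule 1 gives condition (i) of Lemma 3. The bodies are pairwise disjoint and cover $W\setminus N[u]$.

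We show that no head lies in a body. Suppose that the head $y$ of $(y,P)$ lies in the body of another piece $(y',P')$. The nonempty body $P-y$ contains a neighbor $c$ of $y$. By Observation 3, $c\in P'$. Also $c\ne y'$, because $y$ and $y'$ both lie in $N(u)$. So the two bodies intersect, a contradiction.

For each $y\in W\cap N(u)$ that lies in no body, take $y$ together with the bodies of all pieces with head $y$. By Lemma 5, this set is a $(u,y)$-branch. These sets partition $W-u$, which gives condition (ii). ∎

The next lemma shows that choosing a smallest piece never loses anything.

**Lemma 7.** Let $D$ be any $(p,u)$-branch containing $x$. If Algorithm 1 returns $W$, then $W\subseteq D$. If $|D|\le k$, then the algorithm does not fail.

*Proof.* We maintain the following invariant: $W\subseteq D$, and $D-u$ has a partition as in Lemma 3(ii) in which every body lies inside a single part. It holds at the start, and Rule 1 preserves it by Lemma 3(i).

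Suppose that Rule 2 or Rule 3 needs a best piece for a set $X$. By the invariant, $X$ lies in a single part $B$, which is a $(u,r)$-branch for some $r$. If $|D|\le k$, then $|B|<k$. Since the table is $k$-complete and $p\notin B$, the vertex $r$ is then an option for $X$, and the algorithm does not fail here.

Now let $D$ have any size, and let $(y,P)$ be the chosen best piece. There are three cases.

*Case 1: $r\notin P$.* By Lemma 4, $(P\cap B)+y$ is a $(u,y)$-branch containing $X$. Since $P=\mu(u,y,X)$, we get $P-y\subseteq B$. The vertex $y$ has a neighbor in $P-y\subseteq D-u$, so $y\in D\cup N[p]$. As $y\in N(u)$ and $y\ne p$, it follows that $y\in D$. The invariant holds with the same partition.

*Case 2: $r\in P$ and $y\notin B$.* By Lemma 4, $B\cap P$ is a $(u,r)$-branch containing $X$. It avoids $p$ and has fewer than $|P|$ vertices, where $|P|<k$. By $k$-completeness, $r$ is an option with $|\mu(u,r,X)|<|P|$. This contradicts the choice of the piece, so the case does not occur.

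*Case 3: $r\in P$ and $y\in B$.* If $y=r$, then $P\subseteq B$ and we are done. Otherwise $N(y)\subseteq B+u$ by Observation 3. By (B2) for $P$, a vertex of $P$ with a neighbor outside $P+u$ is $y$ or a neighbor of $y$. Hence:

$(\dagger)$ Every vertex of $P$ with a neighbor outside $P+u$ lies in $B$.

We first show that $P\subseteq D$. Otherwise, since $P$ is connected and $y\in D$, some $z\in P\setminus D$ has a neighbor in $P\cap D$. As $u,p\notin P$, Lemma 3(i) gives $z\in N(p)$. Then $z\in B$ by $(\dagger)$, a contradiction.

Every part other than $B$ is connected and disjoint from $B+u$. By $(\dagger)$, if such a part meets $P$, then it is contained in $P$. So $B\cup P$ is a union of parts, and by Lemma 5 it is a $(u,r)$-branch. Replace these parts by $B\cup P$. The new partition is coarser than the old one, so every body, including $P-y$, lies in a single part. ∎

**Lemma 8.** If $x$ lies in some $(p,u)$-branch, then $\mu(p,u,x)$ exists. All least branches can be computed in $O(mn^6)$ time.

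*Proof.* For $k=1,\dots,n-1$, run Grow$(p,u,x,k)$ for every ordered edge $(p,u)$ and every $x\ne p$, and store each returned set. By Lemmas 6 and 7, every stored set is least, and round $k$ turns a $k$-complete table into a $(k+1)$-complete one. Since every branch has fewer than $n$ vertices, the final table has an entry exactly when $x$ lies in a $(p,u)$-branch.

There are $O(mn^2)$ calls. Each call applies $O(n)$ rules. Finding an applicable rule and a best piece takes $O(n^3)$ time. ∎

### 3.4 The Whole Algorithm

By Lemmas 5 and 8, a nonempty set $D$ is a $(p,u)$-branch if and only if $\mu(p,u,x)$ exists and is contained in $D$ for every $x\in D$. This is the pairwise characterization that we need.

For an edge $pu$, build a 2-SAT formula $\Phi_{pu}$ with a variable $b_x$ for every vertex $x$. The value true places $x$ on the side of $u$, and false places it on the side of $p$. The formula has the unit clauses $b_u$ and $\neg b_p$, and the following clauses for each vertex $x$.

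- If $\mu(p,u,x)$ exists, add $\neg b_x\vee b_z$ for every $z\in\mu(p,u,x)$. Otherwise add $\neg b_x$.
- If $\mu(u,p,x)$ exists, add $b_x\vee\neg b_z$ for every $z\in\mu(u,p,x)$. Otherwise add $b_x$.

**Lemma 9.** The formula $\Phi_{pu}$ is satisfiable if and only if $G$ has a tree 3-spanner containing $pu$.

*Proof.* Let $D$ be the set of vertices whose variables are true. By the characterization above, the clauses hold exactly when $D$ is a $(p,u)$-branch and $V\setminus D$ is a $(u,p)$-branch. Now apply Lemma 2. ∎

**Algorithm 2: Tree 3-Spanner in a triangle-free graph $G$.**

1. If $G$ is not bipartite, answer no.
2. Compute all least branches by Lemma 8.
3. Answer yes if $\Phi_{pu}$ is satisfiable for some edge $pu$, and no otherwise.

Correctness follows from Observation 2 and Lemma 9. Each formula has $O(n^2)$ clauses and can be solved in linear time [1], so Step 2 dominates the running time. The proofs of Lemmas 2, 3 and 5 construct witnesses, so a spanner can also be found in polynomial time.

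**Theorem 1.** Tree 3-Spanner can be decided in $O(mn^6)$ time in triangle-free graphs.

In a bipartite graph, the ends of an edge are at odd distance in every spanning tree. So every tree 4-spanner is a tree 3-spanner.

**Corollary 1.** In bipartite graphs, Tree $t$-Spanner can be solved in polynomial time for every $t\le4$.

## 4 Tree 3-Spanners in Graphs with Triangles

In a bipartite graph, a neighbor of the root has depth 1 or 3. Triangles also allow depth 2, and we use this extra position to encode satisfiability.

### 4.1 The Reduction

We reduce from 3-SAT with three distinct variables in every clause, which is NP-complete [9].

A *gadget* is a graph $H$ with a special vertex $u$ and three pairwise nonadjacent neighbors $o_1,o_2,o_3$ of $u$, called *terminals*. Given a formula $\varphi$, construct $G_\varphi$ as follows.

- Take one copy of $H-u$ for each clause. Add a single vertex $u$ and join it to every copy as in $H$.
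- Label the terminals of each copy by the three literals of its clause.
- Join any two terminals with complementary labels by a *conflict edge*.

Unless stated otherwise, trees are rooted at $u$. We call $H$ *valid* if it has the following two properties.

- **(G1)** For each $j\in\{1,2,3\}$, the graph $H$ has a tree 3-spanner in which $o_j$ has depth 2 and the other terminals have depth 1.
- **(G2)** For every $\varphi$ and every tree 3-spanner of $G_\varphi$, each copy has a terminal of depth at least 2 that lies in a limb whose head belongs to that copy.

**Lemma 10.** If $H$ is valid, then $\varphi$ is satisfiable if and only if $G_\varphi$ has a tree 3-spanner.

*Proof.* Given a satisfying assignment, select one true literal in each clause, and use the corresponding tree from (G1) in its copy. The union of these trees spans $G_\varphi$, and only conflict edges remain to be checked. At most one end of a conflict edge is selected, so the depths of its ends sum to at most 3.

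Conversely, given a tree 3-spanner, select in each copy a terminal as in (G2). The selected terminals have depth at least 2 and lie in different limbs. By Observation 1, no two are adjacent. Hence their literals can all be made true, which satisfies $\varphi$. ∎

The next lemma gives the part of (G2) that is common to our two gadgets. Let $K=V(H)\setminus N_H[u]$.

**Lemma 11.** Suppose that $K$ is connected, that every neighbor of $u$ in $H$ has a neighbor in $K$, and that $u$ has two nonterminal neighbors in $H$ with no common terminal neighbor. Then, in every tree 3-spanner of $G_\varphi$, each copy of $K$ lies in one limb, and the head of this limb belongs to the same copy of $H-u$.

*Proof.* By Lemma 1(a), the copy of $K$ lies in one limb. Suppose that its head $r$ is outside the copy of $H-u$. Then the only possible neighbors of $r$ in the copy are terminals. By Lemma 1(b), every neighbor of $u$ in the copy lies in this limb.

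Consider the two nonterminal neighbors of $u$ from the hypothesis. They are not adjacent to $r$, so their depth is at least 3. They are adjacent to $u$, so it is exactly 3. Their parents lie in the copy and are adjacent to $r$. Hence these parents are terminals, and by hypothesis they are distinct.

So $r$ is joined by conflict edges to two terminals of one clause. This is impossible, because these terminals have different variables. ∎

### 4.2 Graphs of Diameter Four

The first gadget $H_1$ has the vertices $u$ and $y_i,o_i,k_i$ for $i=1,2,3$. Its edges are

- the triangles $y_1y_2y_3$ and $k_1k_2k_3$;
- $k_iy_j$ for all $i\ne j$;
- $uy_i$, $uo_i$, $o_iy_i$ and $o_ik_i$ for all $i$.

**Lemma 12.** The gadget $H_1$ is valid. The trees in (G1) can be chosen to have depth at most 3.

*Proof.* For (G1), by symmetry let $j=1$. Join $u$ to $y_1,o_2,o_3$. Join $y_1$ to $o_1,y_2,y_3,k_2,k_3$. Join $k_2$ to $k_1$. This tree has depth 3, and the terminals have the required depths.

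In this tree, every vertex is within distance 2 of $y_1$. The vertices at distance exactly 2 are $o_2,o_3,k_1$, and they are pairwise nonadjacent. So every edge has stretch at most 3.

For (G2), the hypotheses of Lemma 11 hold with $K=\{k_1,k_2,k_3\}$ and the vertices $y_1,y_2$. So $K$ lies in a limb whose head $r$ is some $y_i$ or $o_i$ of the same copy. None of these six vertices is adjacent to all of $K$. Choose $k_j\notin N[r]$. By Lemma 1(b), its neighbor $o_j$ lies in this limb and has depth at least 2. ∎

With this gadget, every vertex of $G_\varphi$ is within distance 2 of $u$. Moreover, a satisfying assignment yields a tree 3-spanner of diameter at most 6. Lemmas 10 and 12 therefore give the following.

**Theorem 2.** Tree 3-Spanner is NP-complete, even in graphs of diameter at most four. It is also NP-complete to decide whether a graph has a tree 3-spanner of diameter at most six.

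### 4.3 Graphs without $K_4$

The gadget $H_1$ makes its three-way choice inside the clique $\{u,y_1,y_2,y_3\}$. To avoid such a clique, we replace it by two nested two-way choices: first between $y$ and $y'$, and then, below $y$, between $s_1$ and $s_2$.

The gadget $H_2$ has the vertices
$$u,\ y,\ y',\ o_1,o_2,o_3,\ z_1,z_2,z_3,\ s_1,s_2,\ k_1,k_2,\ d.$$
Its edges are the following.

| Vertex | Joined to |
|---|---|
| $u$ | $y,\ y',\ o_1,\ o_2,\ o_3$ |
| $y$ | $y',\ o_1,\ o_2,\ z_1,\ z_2,\ z_3,\ s_1,\ s_2$ |
| $y'$ | $o_3,\ z_1,\ z_2,\ d$ |
| $d$ | $s_1,\ s_2,\ k_1,\ k_2,\ z_3$ |
| $z_1$ | $o_1,\ s_1,\ k_1$ |
| $z_2$ | $o_2,\ s_2,\ k_2$ |
| $z_3$ | $o_3$ |
| $s_1$ | $s_2,\ k_2$ |
| $s_2$ | $k_1$ |

Exchanging the indices 1 and 2 is an automorphism of $H_2$.

**Lemma 13.** The gadget $H_2$ is valid.

*Proof.* We first check (G1). For $j=1$, use the tree given by the child lists
$$u:\ y,o_2,o_3;\qquad y:\ y',o_1,z_2,z_3,s_1;\qquad s_1:\ s_2,z_1,k_2,d;\qquad d:\ k_1.$$
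Every vertex except $k_1$ is within tree distance 2 of $y$. The vertices at distance exactly 2 are $o_2$, $o_3$ and the children of $s_1$. Any edge among them joins two children of $s_1$. The neighbors $z_1,s_2,d$ of $k_1$ are also children of $s_1$. So every edge has stretch at most 3. The case $j=2$ is symmetric.

For $j=3$, use
$$u:\ y',o_1,o_2;\qquad y':\ y,o_3,z_1,z_2,d;\qquad d:\ s_1,s_2,k_1,k_2,z_3.$$
Every vertex is within tree distance 2 of $y'$. The vertices at distance exactly 2 are $o_1$, $o_2$ and the children of $d$. Any edge among them joins two children of $d$. So this is a tree 3-spanner as well.

For (G2), the hypotheses of Lemma 11 hold with $K=\{z_1,z_2,z_3,s_1,s_2,k_1,k_2,d\}$ and the vertices $y,y'$. So $K$ lies in a limb with head $r\in\{y,y',o_1,o_2,o_3\}$. We distinguish three cases.

*Case 1: $r\in\{y',o_1,o_2\}$.* Then $z_3\notin N[r]$. By Lemma 1(b), $o_3$ is the required terminal.

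*Case 2: $r=o_3$.* Then $z_1\notin N[r]$, and in the same way $o_1$ is the required terminal.

*Case 3: $r=y$.* Temporarily root the spanner at $y$. The set $\{k_1,d,k_2\}$ is connected and disjoint from $N[y]$, so it lies in one limb at $y$. Let $s$ be the head of this limb. We have $s\ne u$, because these three vertices are descendants of $y$ when the root is $u$.

The neighbors of $k_1$ in $N(y)$ are $z_1,s_2$, and those of $k_2$ are $z_2,s_1$. Hence $k_i\notin N[s]$ for some $i\in\{1,2\}$. By Lemma 1(b), $z_i$ lies in the limb of $s$, at tree distance at least 2 from $y$.

Return to the root $u$. The vertex $z_i$ lies in the limb of $y$ and has depth at least 3. By Observation 1, $o_i$ lies in this limb too. Since $o_i\ne y$, it has depth at least 2. ∎

**Lemma 14.** With the gadget $H_2$, the graph $G_\varphi$ contains no $K_4$.

*Proof.* The conflict edges form a bipartite graph, since each joins a positive literal to a negative one. So the only common neighbor of the ends of a conflict edge is $u$, and any $K_4$ must lie in a copy of $H_2$.

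In $H_2$, the set $N(u)$ induces a tree with the edges $yy',yo_1,yo_2,y'o_3$. So no $K_4$ contains $u$. The set $N(y)-u$ induces the cycle $y'z_1s_1s_2z_2$, two pendant vertices and an isolated vertex. So no $K_4$ contains $y$. The only edges inside $N(d)$ form the path $k_2s_1s_2k_1$. So no $K_4$ contains $d$.

After deleting $u$, $y$ and $d$, the vertices $o_1,o_2,o_3,z_3,k_1,k_2$ have degree at most 2. The other five vertices induce the 5-cycle above. So no $K_4$ remains. ∎

Lemmas 10, 13 and 14 give our last result.

**Theorem 3.** Tree 3-Spanner is NP-complete in $K_4$-free graphs.

## 5 Conclusion and Discussion

Together with the results of Cai and Corneil, Theorem 2 determines the complexity of Tree $t$-Spanner for every fixed $t$. Theorems 1 and 3 locate the boundary for $t=3$ in terms of the clique number. Without triangles, the possible sides of a tree edge are described by conditions on pairs of vertices. With triangles, a constant-size gadget can express a clause of length three.

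We have not tried to optimize the exponent in Theorem 1, and a faster algorithm would be of interest.

Our results do not decide the case of chordal graphs, where the problem is NP-complete for every fixed $t\ge4$ [3]. The graphs in our reductions contain induced cycles of length greater than three, and we do not know whether these cycles can be avoided.
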